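\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb H^{n+1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\tk}{\tilde\kappa}

\begin{document}
\title[Locally constrained flows without convexity]{Locally constrained curvature flows in hyperbolic space without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Li and Wei proved that the flow of Brendle, Guan and Li in $\HH$, which preserves the $m$th quermassintegral, takes h-convex hypersurfaces to geodesic spheres. We prove convergence for every $m$-convex hypersurface that satisfies $\langle\partial_r,\nu\rangle\ge(1-\eps_0)\tanh(r/2)$. Here $r$ is the distance from some interior point and $\eps_0>0$ is an absolute constant. The normal may thus make a fixed angle with the radial direction at every distance, and the hypersurface need not enclose the origin of the flow. The condition is optimal up to the value of the constant. Indeed, for every $m<n$ we construct a strictly convex hypersurface of positive sectional curvature whose flow becomes singular in finite time.

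We also remove h-convexity from the convergence theorem for the flow by shifted principal curvatures. For that flow the same condition suffices with constant $1$, and $1$ is the best dimension-free constant. As a consequence, sharp inequalities for modified quermassintegrals and Gauss--Bonnet curvatures extend to a class of nonconvex domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\HH$, $n\ge2$, be a bounded domain with smooth connected boundary $M$, outward unit normal $\nu$ and principal curvatures $\kappa$. Its quermassintegrals are
\begin{equation}\label{W}
W_0=\mathrm{Vol}(\Omega),\qquad W_1=\frac{|M|}n,\qquad (n-k)W_{k+1}=\int_ME_k(\kappa)\,d\mu-kW_{k-1}\quad(1\le k<n),
\end{equation}
where $E_k$ is the normalized $k$th elementary symmetric function. Under a variation with normal speed $\eta$, the derivative of $W_k$ is $\int_M\eta E_k\,d\mu$. We write $f_k(R)=W_k(B_R)$ for a geodesic ball $B_R$. We call $M$ \emph{$m$-convex} if $\kappa\in\Gamma_m^+=\{E_1>0,\dots,E_m>0\}$, and \emph{h-convex} if all $\kappa_i\ge1$.

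For $p\in\HH$, let $r_p$ be the distance from $p$ and let $u_p=\langle\sinh r_p\,\partial_{r_p},\nu\rangle$ be the support function. We fix an origin $o$ and omit the subscript when $p=o$.

\begin{defn}
Let $0<c\le1$. We say that $M$ is \emph{$c$-star-shaped} if there is a point $p\in\Omega$ such that
\begin{equation}\label{cstar}
u_p\ge c\,(\cosh r_p-1),\qquad\text{equivalently}\qquad\langle\partial_{r_p},\nu\rangle\ge c\tanh(r_p/2),
\end{equation}
everywhere on $M$. When $c=1$ we say that $M$ is \emph{h-star-shaped}.
\end{defn}

This is a condition on first derivatives only. It holds for every $p\in\Omega$ if all $\kappa_i\ge c$, by Lemma \ref{lem-convex}.

Brendle, Guan and Li \cite{BGL} introduced the flow
\begin{equation}\label{BGL}
\partial_tX=\Big(\cosh r\,\frac{E_{m-1}(\kappa)}{E_m(\kappa)}-u\Big)\nu,\qquad1\le m\le n,
\end{equation}
of $m$-convex hypersurfaces $M_t=\partial\Omega_t$. It keeps $W_m$ fixed and, for $m<n$, decreases $W_{m+1}$. The two results closest to ours are the following.

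\medskip\noindent{\bf Theorem A} (\cite{BGL}; see \cite{GL21,HLW}).
\emph{Let $M_0$ be $m$-convex and star-shaped about $o$. Suppose that $m=n$, or that its radial function satisfies}
\begin{equation}\label{BGLcond}
\max_{\mathbb S^n}|D\ln\cosh r|^2\le12+3\min_{\mathbb S^n}\sinh^2r .
\end{equation}
\emph{Then \eqref{BGL} exists for all time and converges exponentially to a geodesic sphere.}

\medskip\noindent{\bf Theorem B} (Hu, Li and Wei \cite{HLW}).
\emph{The same conclusion holds for every $m$ if $M_0$ is h-convex.}
\medskip

The proof of Theorem B treats $M_t$ as a radial graph about $o$ and shows that h-convexity is preserved. It recovers the quermassintegral inequalities of Wang and Xia \cite{WX}. Wei and Zhang \cite{WZ} have since extended these inequalities to all convex bodies by a variational method. Convexity assumptions weaker than h-convexity suffice for some other flows: see \cite{HL} for static convexity and \cite{ACW,LWZZ} for positive sectional curvature. It is natural to ask whether convexity, or positive sectional curvature, suffices for \eqref{BGL}.

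\subsection{The flow of Brendle, Guan and Li}
Our main result assumes nothing about the curvature beyond the $m$-convexity that makes the equation parabolic.

\begin{thm}\label{thm-main}
There is $\eps_0>0$, independent of $n$ and $m$, with the following property. Let $1\le m\le n$, and let $M_0=\partial\Omega_0$ be smooth and $m$-convex. Assume that either
\begin{enumerate}
\item[(i)] $M_0$ is $(1-\eps_0)$-star-shaped; or
\item[(ii)] $o\in\Omega_0$ and $\langle\partial_r,\nu\rangle>1-\sqrt{\cosh r_0/\cosh r}$ on $M_0$, where $r_0=\min_{M_0}r$.
\end{enumerate}
Then \eqref{BGL} has a unique smooth $m$-convex solution for all $t\ge0$. It converges smoothly and exponentially to the sphere centered at $o$ whose radius satisfies $f_m(r_\infty)=W_m(\Omega_0)$.
\end{thm}

In (i) the point $p$ is unrelated to $o$, which may lie outside $\Omega_0$. Case (i) contains Theorem B. Case (ii) contains the condition \eqref{BGLcond}, by Remark \ref{rem-BGL}.

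There is a qualitative difference between $c=1$ and $c<1$ in \eqref{cstar}. For $c=1$, the angle between $\nu$ and $\partial_{r_p}$ must decay like $e^{-r_p/2}$. For $c<1$, it may have a fixed size at all distances. The next corollary illustrates this. Recall that a parallel body of a convex domain is h-convex only if the domain itself is.

\begin{cor}\label{cor-convex}
The conclusion of Theorem \ref{thm-main} holds whenever $\kappa_i\ge1-\eps_0$ on $M_0$. In particular, there is an absolute constant $\rho_0$ such that it holds for the outer parallel body of every smooth bounded convex domain at every distance $\rho\ge\rho_0$.
\end{cor}

The question above has a negative answer for every $m$ other than the value $m=n$ covered by Theorem A.

\begin{thm}\label{thm-sing}
For every $1\le m\le n-1$ there is a smooth closed strictly convex hypersurface of positive sectional curvature, symmetric about $o$, from which \eqref{BGL} has no smooth $m$-convex solution on $[0,2]$, even among immersions.
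\end{thm}

This hypersurface satisfies $\kappa_i\ge c$ for some $c>0$. Hence $1-\eps_0$ cannot be replaced by an arbitrary positive constant in Theorem \ref{thm-main} or Corollary \ref{cor-convex}. We do not determine the best constant, and our proof gives a very small $\eps_0$.

\subsection{The shifted flow and applications}
Put $\tk_i=\kappa_i-1$. Andrews, Chen and Wei \cite{ACW} defined the modified quermassintegrals $\tW_k=\sum_{i=0}^k(-1)^{k-i}\binom kiW_i$, whose first variation is $\int_M\eta E_k(\tk)\,d\mu$. Let $\tilde f_k(R)=\tW_k(B_R)$. Hu, Li and Wei \cite{HLW} introduced the flow
\begin{equation}\label{HLW}
\partial_tX=\Big((\cosh r-u)\frac{E_{m-1}(\tk)}{E_m(\tk)}-u\Big)\nu,\qquad1\le m\le n,
\end{equation}
which preserves $\tW_m$. They proved its convergence for h-convex initial data with $\tk\in\Gamma_m^+$. For this flow we find the best dimension-free constant in \eqref{cstar}.

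\begin{thm}\label{thm-shift}
\begin{enumerate}
\item[(a)] Let $M_0$ be smooth and h-star-shaped, with $\tk\in\Gamma_m^+$. Then \eqref{HLW} has a unique smooth solution with $\tk\in\Gamma_m^+$ for all $t\ge0$. It converges smoothly and exponentially to the sphere centered at $o$ with $\tilde f_m(r_\infty)=\tW_m(\Omega_0)$.
\item[(b)] Let $n/2<m<n$ and $0<c<(n-m)/m$. There is a closed hypersurface with $\kappa_i\ge c$ and $\tk\in\Gamma_m^+$ from which \eqref{HLW} does not converge smoothly to a sphere.
\end{enumerate}
\end{thm}

Every $c\in(0,1)$ occurs in (b), with $n=2m-1$ and $m$ large.

Let $L_k=\binom n{2k}(2k)!\sum_{j=0}^k(-1)^j\binom kjE_{2k-2j}(\kappa)$ be the $k$th Gauss--Bonnet curvature of $M$, and let $g_k(R)=\binom n{2k}(2k)!\,|\mathbb S^n|\sinh^{n-2k}R$.

\begin{cor}\label{cor-ineq}
Let $M=\partial\Omega$ be smooth and h-star-shaped.
\begin{enumerate}
\item[(a)] If $2\le k\le n$ and $\tk\in\Gamma_{k-1}^+$, then $\tW_k(\Omega)\ge\tilde f_k\circ\tilde f_\ell^{-1}(\tW_\ell(\Omega))$ for $0\le\ell<k$.
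\item[(b)] If $3\le2k+1\le n$ and $\tk\in\Gamma_{2k}^+$, then $\int_ML_k\,d\mu\ge g_k\circ f_m^{-1}(W_m(\Omega))$ for $0\le m\le2k+1$.
\end{enumerate}
In both cases equality holds exactly for geodesic balls.
\end{cor}

Under h-convexity, (a) is due to \cite{ACW,HLW} and (b) to \cite{HLW}; the case $m=1$ of (b) goes back to \cite{GWW}. See also \cite{Z} for nonsmooth h-convex bodies. Applied to domains shrinking to a point, (a) gives the Euclidean inequalities of Guan and Li \cite{GL09} for star-shaped domains.

The main step is the gradient estimate in case (i). We apply the maximum principle to linear functions of the null vector $X-\nu$, which represents the tangent horoball as in \cite{ACW}. A point of $M_T$ with a large gradient is traced back to a point of $M_0$ near which $\Omega_0$ contains a large ball. The evolution of that ball then covers the original point, which is impossible.

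Sections \ref{sec-pre} and \ref{sec-evol} contain preliminaries and evolution equations. We prove the gradient estimates in Section \ref{sec-star}, the curvature estimates in Section \ref{sec-curv}, and convergence in Section \ref{sec-conv}. The inequalities are derived in Section \ref{sec-ineq}, and the counterexamples are constructed in Section \ref{sec-ex}.

\section{Preliminaries}\label{sec-pre}
\subsection{Elementary symmetric functions}
Let $F=E_m/E_{m-1}$, regarded as a function of a symmetric matrix $S$ with eigenvalues in $\Gamma_m^+$. It is concave and homogeneous of degree one, and its derivative $(\dot F^{ij})$ is positive definite. Moreover $F\le E_m^{1/m}\le E_1$; see \cite{Guan}. Newton's inequalities give
\begin{equation}\label{ab}
\begin{aligned}
\alpha&:=\dot F^{ij}\delta_{ij}=m-(m-1)\frac{E_mE_{m-2}}{E_{m-1}^2}\in[1,m],\\
\beta&:=\frac{\dot F^{ij}(S^2)_{ij}}{F^2}=n-m+1-(n-m)\frac{E_{m+1}E_{m-1}}{E_m^2}\ge1 .
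\end{aligned}
\end{equation}
The upper bound for $\beta$ used in \cite{HLW} is not available on the whole of $\Gamma_m^+$.

\subsection{Hypersurfaces in hyperbolic space}
We realize $\HH$ as the future hyperboloid in Minkowski space $\mathbb R^{n+1,1}$ and write $[U,U']=-\langle U,U'\rangle$. This pairing is nonnegative on future causal vectors. For $p\in\HH$ and future causal $U,U',Y$,
\begin{equation}\label{tri}
[U,U']\le2[U,p][U',p],\qquad[U,U'][Y,p]\le2[U,Y][U',p]+2[U',Y][U,p].
\end{equation}
To see this, scale each vector to the form $p+\mathbf v$ with $\mathbf v\perp p$ and $|\mathbf v|\le1$. The pairings become $1-\mathbf v\cdot\mathbf v'$, which gives the first inequality. Complete the three vectors $\mathbf v$ to unit vectors by adding mutually orthogonal new components. The pairings are then half the squared distances, and the second inequality follows from the triangle inequality.

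On a hypersurface $M$, the vector $Z=X-\nu$ is future null and $[X,Z]=1$. For any $q\in\mathbb R^{n+1,1}$ put
\[
x_q=[X,q],\qquad u_q=[\nu,q],\qquad w_q=[Z,q]=x_q-u_q,\qquad\gamma_q=[o,q].
\]
For $q\in\HH$ we have $x_q=\cosh r_q$, and $u_q$ is the support function. We write $x,u,w$ when $q=o$, and note that $w\ge e^{-r}$. The decomposition $q=x_qX-u_q\nu-\nabla x_q$ gives
\begin{equation}\label{grad}
\begin{aligned}
|\nabla x_q|^2&=2x_qw_q-w_q^2+\langle q,q\rangle,\\
\pi_q:=\langle\nabla x,\nabla x_q\rangle&=xx_q-uu_q-\gamma_q=wx_q+uw_q-\gamma_q .
\end{aligned}
\end{equation}
In particular $|\nabla x|^2\le2xw$, so $\pi_q^2\le2xw|\nabla x_q|^2$. Expanding the square below and using \eqref{grad}, we obtain
\begin{equation}\label{key}
\frac{(\pi_q-2xw_q)^2}{4x}\le\gamma_qw_q+\frac w2\big(w_q^2+\langle q,q\rangle\big).
\end{equation}

\begin{lem}\label{lem-convex}
If $\kappa_i\ge c$ on $M=\partial\Omega$, where $0<c\le1$, then \eqref{cstar} holds for every $p\in\Omega$.
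\end{lem}
\begin{proof}
By convexity $u_p>0$. Let $h$ be the second fundamental form. Since $\nabla(u_p-cx_p)=(h-c)\nabla x_p$, the function $u_p-cx_p$ does not increase along the flow of $-\nabla x_p$. Each flow line accumulates at a critical point of $x_p$, and there $u_p-cx_p=\sinh r_p-c\cosh r_p\ge-c$.
\end{proof}

\subsection{Interior balls}
Let $\Lambda$ be future timelike with $[\Lambda,\Lambda]=\cosh^{-2}R<1$. Then $\mathcal B(\Lambda)=\{X\in\HH:[X,\Lambda]<1\}$ is the ball of radius $R$ centered at $(\cosh R)\Lambda$.

\begin{lem}\label{lem-ball}
Let $M=\partial\Omega$ satisfy \eqref{cstar} with $c=1-\eps$, where $0<\eps\le1/10$. Let $Z_0$ be the value of $Z$ at a point $X_0\in M$, and put $\omega=[Z_0,p]$. If $25\le\mu_2\le\omega$ and $\mu_1\mu_2>101\eps$, then
\[
\{X\in\HH:\ [X,\mu_1p+\mu_2Z_0/\omega]\le1\}\subset\Omega .
\]
\end{lem}
\begin{proof}
Write points of $\HH$ as $\cosh r_p\,p+\sinh r_p\,\theta$ with $\theta\in\mathbb S^n\subset p^\perp$. Regard $f=1/x_p|_M$ as a function of $\theta$. By \eqref{cstar},
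\[
|Df|^2=(1-f^2)^2\Big(\frac{\sinh^2r_p}{u_p^2}-1\Big)\le(1-f)(1+f)^2\big(2f+(1+f)(c^{-2}-1)\big)\le4(f+3\eps).
\]
So $\sqrt{f+3\eps}$ is $1$-Lipschitz for the spherical distance $d$. Hence
\begin{equation}\label{lip}
f(\theta)\le f(\theta')+4\sqrt\eps\,d(\theta,\theta')+d(\theta,\theta')^2\qquad\text{whenever }f(\theta')\le\eps .
\end{equation}
We shall also use the elementary bound $d(\theta,\theta')^2\le10(1-\varrho\,\theta\cdot\theta')$ for $0\le\varrho\le1$.

Let $\theta_0$ be the direction of $X_0$, and write $Z_0=\omega(p+\theta_1)$. Condition \eqref{cstar} gives $\omega\le1+\eps x_p(X_0)$, so $f(\theta_0)\le2\eps/\omega$. The identity $[X_0,Z_0]=1$ gives $d(\theta_0,\theta_1)^2\le10f(\theta_0)/\omega\le20\eps/\omega^2$. By \eqref{lip}, $f(\theta_1)\le21\eps/\omega\le\eps$. Applying \eqref{lip} again, with $d=d(\theta,\theta_1)$,
\[
f(\theta)\le\frac{21\eps}\omega+\frac{80\eps}{\mu_2}+\frac{\mu_2}{20}d^2+d^2<\mu_1+\frac{\mu_2}{10}d^2 .
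\]
A point of the set in the statement therefore satisfies
\[
1/\cosh r_p\ge\mu_1+\mu_2(1-\tanh r_p\,\theta\cdot\theta_1)>f(\theta),
\]
so it lies in $\Omega$.
\end{proof}

\section{Evolution equations}\label{sec-evol}
We treat the two flows together, with $s=0$ for \eqref{BGL} and $s=1$ for \eqref{HLW}. Put
\[
S=h-sg,\qquad F=F(S),\qquad z=1/F,\qquad\phi=x-su,\qquad\eta=\phi z-u .
\]
Both flows read $\partial_tX=\eta\nu$. We call a hypersurface \emph{admissible} if the eigenvalues of $S$ lie in $\Gamma_m^+$. For admissible data the equation is parabolic, so short time existence, uniqueness and the comparison principle hold. Define
\begin{gather*}
\LL=\partial_t-\phi z^2\dot F^{ij}\nabla_i\nabla_j-(1+sz)\langle\nabla x,\nabla\,\cdot\,\rangle,\\
A=\phi z^2\alpha,\qquad B=\phi z^2\dot F^{ij}(h^2)_{ij}=\phi\beta+2s\phi z+sA .
\end{gather*}

\begin{lem}
For every smooth curve $q(t)$ in $\mathbb R^{n+1,1}$,
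\begin{align}
\LL x_q&=x_{\dot q}+(2\phi z-u)u_q-A(x_q-su_q)-(1+sz)\pi_q,\label{Lx}\\
\LL u_q&=u_{\dot q}-ux_q-z\pi_q-sAx_q+Bu_q.\label{Lu}
\end{align}
Moreover,
\begin{align}
\LL\eta&=\big(B-A+zu-(1+sz)x\big)\eta,\label{Leta}\\
\LL F&=2z^2\dot F^{ij}\nabla_iF(\nabla_j\phi-\phi z\nabla_jF)-xF(\beta-1)+(sx-u)(\alpha-1).\label{LF}
\end{align}
\end{lem}
\begin{proof}
The Gauss, Weingarten and Codazzi equations give
\[
\nabla_i\nabla_jX=g_{ij}X-h_{ij}\nu,\qquad\nabla_i\nabla_j\nu=\nabla^kh_{ij}\nabla_kX+h_{ij}X-(h^2)_{ij}\nu .
\]
The standard variation formulas are
\begin{equation}\label{var}
\partial_t\nu=\eta X-\nabla\eta,\qquad\partial_th_i^j=-\nabla^j\nabla_i\eta-\eta\big((h^2)_i^j-\delta_i^j\big).
\end{equation}
We also have $\dot F^{ij}h_{ij}=F+s\alpha$ and $\nabla\eta=-\phi z^2\nabla F+z\nabla x-(1+sz)h(\nabla x)$. Pairing the resulting equations for $X$ and $\nu$ with $q$ gives \eqref{Lx} and \eqref{Lu}.

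Let $J=\dot F^{ij}(\nabla_i\nabla_j+(h^2)_{ij}-g_{ij})$, so that $\partial_tF=-J\eta$. Together with $\partial_tx=u\eta$ and $\partial_tu=x\eta-\langle\nabla x,\nabla\eta\rangle$, this gives \eqref{Leta}. Equation \eqref{LF} follows by expanding $J(\phi z-u)$ and using
\[
Ju=\langle\nabla x,\nabla F\rangle+x(F+s\alpha)-u\alpha,\qquad J\phi=-s\langle\nabla x,\nabla F\rangle+x(\beta F^2+sF)-uF.\qedhere
\]
\end{proof}

Subtract \eqref{Lu} from \eqref{Lx} and use \eqref{grad}. For $s=1$ this gives
\begin{equation}\label{Lw1}
\LL w_q=w_{\dot q}+\gamma_q-w(x_q+\beta u_q);
\end{equation}
the case $q=o$ is in \cite[\S7]{HLW}. For $s=0$, with $\zeta=z-1$, it gives
\begin{equation}\label{Lw0}
\LL w_q=w_{\dot q}-ww_q-xx_q\zeta^2+(\pi_q-2xw_q)\zeta-xz^2(\alpha-1)x_q-x(\beta-1)u_q .
\end{equation}
Maximizing in $\zeta$ and using \eqref{key}, we find for $s=0$ that
\begin{equation}\label{Lwest}
\LL w_q\le w_{\dot q}-ww_q+\frac{\gamma_qw_q}{x_q}+\frac{w_q^2+\langle q,q\rangle}{2x_q}\,w\qquad\text{wherever }x_q>0\text{ and }u_q\ge0 .
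\end{equation}

We shall compare solutions with moving spheres. On the sphere $X=\cosh R\,y+\sinh R\,\theta$ with center $y$, one computes $\eta=\langle o,\theta\rangle/(\cosh R-s\sinh R)$. So a sphere keeps its radius, and its center moves to $o$ according to
\begin{equation}\label{sphere}
\dot y=\frac{o-\gamma_yy}{\cosh R-s\sinh R}.
\end{equation}
For $s=0$, this says that $\mathcal B(\Lambda)$ evolves by $\dot\Lambda=[\Lambda,\Lambda]o-\gamma_\Lambda\Lambda$, with $[\Lambda,\Lambda]$ constant.

\section{Preserving star-shapedness}\label{sec-star}
In Sections \ref{sec-star}--\ref{sec-conv}, $M_0$ is as in Theorem \ref{thm-main} or Theorem \ref{thm-shift}(a). Let $p_0$ be the point in \eqref{cstar}; in case (ii) take $p_0=o$. We move this point in $\HH$ by
\[
\dot p=o-\gamma p,\qquad\gamma:=\gamma_p,\qquad p(0)=p_0 .
\]
Then $\dot\gamma=1-\gamma^2$. It follows that
\begin{equation}\label{gamma}
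\gamma(t)\le\coth t\le1+1/t,\qquad p(t)=o+O(e^{-t}).
\end{equation}
Let $[0,T^*)$ be the maximal interval on which the solution is smooth and admissible and satisfies $u_p>0$. On this interval $M_t$ is a radial graph about $p(t)$. The constants $C$, $K$, $t_1$, $r_1$ below depend only on the initial data.

\subsection{The $C^0$ estimate}
\begin{lem}\label{lem-C0}
On $[0,T^*)$ we have $r\le C$ and $x_p\ge K>1$. There are $t_1,r_1>0$ such that $r\ge r_1$ for $t\ge t_1$. If $p_0=o$, then $r\ge\min_{M_0}r$ for all $t$.
\end{lem}
\begin{proof}
Spheres centered at $o$ are stationary. This gives the upper bound for $r$ and the last assertion. By \eqref{sphere}, $\Omega_t$ contains a ball of fixed radius whose center tends to $o$. Since $p(t)\to o$, both $r$ and $r_p$ have a positive lower bound after some time $t_1$.

At a spatial minimum of $x_p$ we have $\pi_p=0$, and therefore
\[
\partial_tx_p\ge-uu_p+x-\gamma x_p=-(x+\gamma)(x_p-1).
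\]
This bounds $x_p-1$ from below for $t\le t_1$.
\end{proof}

\subsection{The shifted flow}
For $s=1$, equation \eqref{Lw1} becomes
\begin{equation}\label{Lwp}
\LL w_p=\gamma(1-w_p)-w(x_p-1+\beta u_p)\le-\gamma(w_p-1).
\end{equation}
Hence the inequality $w_p\le1$ is preserved. That is, $M_t$ is h-star-shaped about $p(t)$.

\subsection{The flow \eqref{BGL} in case (i)}
Write $l=x_p-1$. For $s=0$, equations \eqref{Lx} and \eqref{Lu} become
\begin{equation}\label{Lp}
\LL x_p=2xzu_p-\alpha xx_pz^2-(x+\gamma)l,\qquad\LL u_p=-ul-z\pi_p+(\beta x-\gamma)u_p .
\end{equation}
For $y\ge1$ define
\[
\psi(y)=1+\tfrac1{10}\min\{y-1,(y-1)^{1/30}\}.
\]
This function is increasing, concave and unbounded, and $\psi(y)/y$ is strictly decreasing. Define $y_1$ by $\psi(y_1)=10^4$, and set
\[
\delta=10^4/y_1<1/9,\qquad\eps_0=10^{-6}\delta .
\]
Then $\psi(y)>\delta y$ exactly when $y<y_1$.

\begin{prop}\label{prop-grad}
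In case (i) of Theorem \ref{thm-main},
\begin{equation}\label{boot}
w_p<\max\{\psi(x_p),\delta x_p\}\qquad\text{on }[0,T^*).
\end{equation}
In particular $u_p\ge\frac9{10}(x_p-1)$.
\end{prop}
\begin{proof}
Initially $w_p\le1+\eps_0l$. If $x_p\le y_1$, concavity gives $\psi(x_p)\ge1+\delta l/2$. If $x_p\ge y_1$, then $1+\eps_0l<\delta x_p$. So \eqref{boot} holds at $t=0$. Suppose that it first fails at a point $X_*\in M_T$.

\emph{Step 1. We have $x_p\ge y_1$ at $X_*$.}
Suppose not. Take the smooth branch of $\psi$ that is active at $X_*$, and let $a$ be its derivative there. This branch is concave and lies above $\psi$. So at $X_*$ we have $w_p=\psi(x_p)$ and
\[
Q:=\LL w_p-a\LL x_p\ge0 .
\]

Suppose first that $l\le1$. With $c=9/10$ we have $u_p=cl$ and $Q=c\LL x_p-\LL u_p$. By \eqref{Lp}, \eqref{ab} and the Cauchy--Schwarz inequality,
\[
Q\le-cx(1+l)z^2+(2c^2xl+\pi_p)z-2cxl+ul\le\frac{4c^4x^2l+\pi_p^2}{4cx}-2cxl+ul .
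\]
By \eqref{grad}, $\pi_p^2\le(x^2-u^2)\big(2l+(1-c^2)l^2\big)\le2.19\,(x^2-u^2)l$. Hence
\[
\frac Q{xl}\le c^3-2c+\frac ux+\frac58\Big(1-\frac{u^2}{x^2}\Big)\le-1.071+1.025<0,
\]
a contradiction.

Suppose next that $l>1$. Then $al=(w_p-1)/30$ and $a\le1/300$. Put $\Sigma=\gamma w_p+w(w_p-1)>0$. The first equation in \eqref{Lp} can be written as
\[
-\LL x_p=xx_p\zeta^2+2xzw_p-x+\gamma l+xz^2(\alpha-1)x_p .
\]
We have $2zw_p\le(3+\zeta^2)w_p\le3w_p+x_p\zeta^2$. Combining these with \eqref{Lw0} gives
\[
Q\le-\Sigma-(1-2a)xx_p\zeta^2+(\pi_p-2xw_p)\zeta+3axw_p+a\gamma l .
\]
Since $x_p\ge2$ and $w_p+1\le1.1x_p$, inequality \eqref{key} gives $(\pi_p-2xw_p)^2/(4xx_p)\le0.55\,\Sigma$. By \eqref{tri} with $(U,U',Y)=(X,o,Z)$, we have $xw_p\le2\gamma+2wx_p\le(2\gamma+4w)l$. Therefore
\[
3axw_p+a\gamma l\le al(7\gamma+12w)\le0.4\,\Sigma .
\]
Thus $Q\le\big(-1+\frac{0.55}{1-2a}+0.4\big)\Sigma<0$, again a contradiction. This completes Step 1.

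Write $p_T=p(T)$, and let $Z_*$ be the value of $Z$ at $X_*$. By Step 1,
\[
b:=[Z_*,p_T]=\delta[X_*,p_T]\ge10^4 .
\]
The weak form of \eqref{boot} holds on $[0,T]$, so on this interval
\begin{equation}\label{slope}
w_p\ge b\quad\Longrightarrow\quad w_p\le\delta x_p .
\end{equation}

\emph{Step 2. There is a point of $M_0$ at which $Z_0=Z$ satisfies}
\begin{equation}\label{back}
\omega_0:=[Z_0,p_T]\ge b-1+\frac b{20\delta}[Z_0,Z_*]+\frac{bT}4[Z_0,o].
\end{equation}
For $0\le t\le T$ put
\[
\tau=T-t,\qquad E(t)=\exp\Big(-\int_t^T\gamma\Big)\le1,\qquad q(t)=p_T-\frac b{20\delta}Z_*-\frac{b\tau}4\,o .
\]
Since $\frac d{dt}(Ep)=Eo$, we have
\begin{equation}\label{pT}
p_T=E(t)p(t)+\Big(\int_t^TE\Big)o .
\end{equation}
It follows that $Ep-q$ is future causal. Consequently
\begin{equation}\label{order}
w_q\le Ew_p,\qquad\gamma_q\le E\gamma,\qquad[p,q]\le1 .
\end{equation}
By \eqref{gamma}, $\tau\gamma(T)\le1+\tau$. Hence
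\begin{equation}\label{norm}
\langle q,q\rangle+1\le\frac{b^2}{10\delta}+\frac b2(1+\tau)-\frac{b^2\tau^2}{16}\le\frac{b^2}{10\delta}+\frac b2+1\le\frac{(b-1)^2}{9\delta}.
\end{equation}

The function $w_q-(b-1+E)$ vanishes at $(X_*,T)$. If it is nonnegative somewhere on $M_0$, then \eqref{back} follows. Otherwise it has a first zero at a time in $(0,T]$, and there
\begin{equation}\label{contact}
\LL w_q\ge\dot E=E\gamma .
\end{equation}
At this point $w_q\ge b-1$, and $w_p\ge b$ by \eqref{order}. So \eqref{slope} and \eqref{grad} give
\[
|\nabla x_p|^2/w_p^2\ge2/\delta-2\ge1/\delta .
\]
Consider the fixed vector $Y=q/w_q-p/w_p$, with the coefficients evaluated at this point. There $w_Y=0$. By \eqref{grad}, \eqref{order} and \eqref{norm},
\[
\Big|\frac{\nabla x_q}{w_q}-\frac{\nabla x_p}{w_p}\Big|^2=\langle Y,Y\rangle\le\frac{\langle q,q\rangle}{w_q^2}+\frac2{w_pw_q}-\frac1{w_p^2}\le\frac{\langle q,q\rangle+1}{w_q^2}\le\frac1{9\delta}.
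\]
Thus $|\nabla x_q|^2/w_q^2\ge4/(9\delta)$, and \eqref{grad} yields $2x_q/w_q\ge1+1/(3\delta)$. In particular $x_q\ge w_q>0$, so that $u_q\ge0$. Moreover
\[
\frac{w_q^2+\langle q,q\rangle}{2x_q}\le\frac{1+1/(9\delta)}{1+1/(3\delta)}\,w_q\le\frac{w_q}2 .
\]
Now \eqref{Lwest} gives $\LL w_q\le\frac b4w-\frac12ww_q+E\gamma<E\gamma$. This contradicts \eqref{contact} and proves \eqref{back}.

\emph{Step 3. An interior ball covers $X_*$.}
By \eqref{pT} and \eqref{back},
\[
\omega_0/2\le\omega_0-T[Z_0,o]\le E(0)[Z_0,p_0]\le\omega_0 .
\]
Set
\[
\mu_1=\frac{\delta E(0)}{5b},\qquad\mu_2=\frac{b\,[Z_0,p_0]}{200\,\omega_0},\qquad\Lambda_0=\mu_1p_0+\frac b{200\,\omega_0}Z_0 .
\]
Then $25\le\mu_2\le[Z_0,p_0]$ and $500\eps_0=\delta/2000\le\mu_1\mu_2\le\delta/1000$. Also
\[
0<[\Lambda_0,\Lambda_0]=\mu_1^2+2\mu_1\mu_2\le\delta/400 .
\]
By Lemma \ref{lem-ball}, the closure of $\mathcal B(\Lambda_0)$ lies in $\Omega_0$. Its evolution $\mathcal B(\Lambda(t))$ therefore lies in $\Omega_t$.

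We apply \eqref{tri} with base point $p_T$, first to $(X_*,Z_0,Z_*)$ and then to $(X_*,o,Z_0)$. Using \eqref{back}, we obtain
\[
[X_*,Z_0]\le\frac{42\,\omega_0}b,\qquad T[X_*,o]\le\frac{84\,T\gamma(T)}b+\frac8\delta .
\]
The first inequality of \eqref{tri}, with base point $o$, gives $\omega_0\le2\gamma(T)[Z_0,o]$. So $T\le8\gamma(T)/b$ by \eqref{back}, and $T^2\le8(1+T)/b$ by \eqref{gamma}. Hence $T\le1$, $T\gamma(T)\le2$ and $T[X_*,o]\le9/\delta$.

Finally, $E(0)[X_*,p_0]\le b/\delta$ by \eqref{pT}. The equation for $\Lambda$ now gives
\[
[X_*,\Lambda(T)]\le[X_*,\Lambda_0]+[\Lambda_0,\Lambda_0]\,T[X_*,o]\le\frac15+\frac{42}{200}+\frac9{400}<1 .
\]
Thus $X_*\in\mathcal B(\Lambda(T))\subset\Omega_T$, which contradicts $X_*\in\partial\Omega_T$.
\end{proof}

\subsection{The flow \eqref{BGL} in case (ii)}
Here $p\equiv o$ and $x\ge x_0:=\cosh r_0$. Write $\lambda=\sinh r$. For $0<\tau<1$ let
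\[
\Psi(x)=\sqrt x\Big(\tau+\int_{x_0}^x\frac{\sqrt{y^2-1}}{2y^{3/2}}\,dy\Big)\le\tau\sqrt x+\lambda\big(1-\sqrt{x_0/x}\big)<x .
\]
For small $\tau$, hypothesis (ii) gives $u>\Psi(x)$ on $M_0$. We have $2x\Psi'=\lambda+\Psi$. It follows that $0<\Psi'<1$ and $2x\Psi''=x/\lambda-\Psi'>0$. By \eqref{Lp},
\[
\LL x\le2xzu-x^2z^2-\lambda^2\le-2xz(\lambda-u),\qquad\LL u\ge-z(\lambda^2-u^2).
\]
Hence
\[
\LL(\Psi(x)-u)\le z(\lambda-u)(\lambda+u-2x\Psi')=-z(\lambda-u)(\Psi(x)-u).
\]
The maximum principle gives $u\ge\Psi(x)\ge\tau$ on $[0,T^*)$.

\begin{rem}\label{rem-BGL}
Condition \eqref{BGLcond} implies (ii). Put $y=\sqrt{x_0/x}$; we may assume $y<1$. The condition gives $\lambda^2/u^2-1\le12x_0^2x^2/\lambda^4$. Also $\lambda^2/x\ge x_0(1-y^4)/y^2$ and $1-y^4\ge4y^{3/2}(1-y)$. Therefore
\[
\frac{\lambda^2}{u^2}-1\le\frac{3y}{4(1-y)^2}<\frac1{(1-y)^2}-1,
\]
which is (ii).
\end{rem}

In view of Lemma \ref{lem-C0}, we have shown in all three cases that
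\begin{equation}\label{C1}
r\le C,\qquad u_p\ge1/C\qquad\text{on }[0,T^*).
\end{equation}

\section{Curvature estimate}\label{sec-curv}
As in the work of Gerhardt \cite{Ger} and Urbas \cite{Urb}, we divide by a support function to cancel the terms containing $\beta$.

\subsection{Estimate on $F$}
\begin{lem}\label{lem-F}
On $[0,T^*)$ we have $1/C\le F\le C$.
\end{lem}
\begin{proof}
For the lower bound, put $\Theta=\phi z=\eta+u$. If $s=0$, equations \eqref{Lu} and \eqref{Leta} give
\[
\LL\Theta=(B-x)\Theta+(zu-A)(\Theta-u)-z|\nabla x|^2,\qquad\LL u_p\ge Bu_p-C(1+z).
\]
We have $A\ge z^2$, and $\Theta\ge2|u|$ where $z\ge2$. At a new maximum of $\Theta/u_p$ with $z\ge2$, it follows that $0\le-\frac12z^2+Cz$. So $z$ is bounded.

If $s=1$, the same equations give
\[
\LL\Theta=w(\beta-1)\Theta-(\alpha-1)\Theta^2-z|\nabla x|^2\le w(\beta-1)\Theta .
\]
The function $\varphi=K-w_p$ satisfies $K-1\le\varphi\le u_p$. By \eqref{Lwp},
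\[
\LL\varphi=w(\beta-1)u_p+\big\{w(x_p+u_p-1)-\gamma(1-w_p)\big\}.
\]
If $p$ is replaced by $o$, the expression in braces equals $|\nabla x|^2\ge0$. So \eqref{gamma} and \eqref{C1} give $\LL\varphi\ge\big(w(\beta-1)-Ce^{-t}\big)\varphi$. Hence $\max\log(\Theta/\varphi)$ grows at rate at most $Ce^{-t}$, and again $z$ is bounded.

We turn to the upper bound. By \eqref{LF}, $\max F$ grows at most linearly, which suffices for $t\le t_1$. For $t\ge t_1$ we use $\log F+x$, a variant of the test function in \cite[\S7]{HLW}. By \eqref{Lx}, $\LL x\le-\sinh^2r+Cz$. At a new maximum, $\nabla\log F=-\nabla x$, and \eqref{LF} gives
\[
0\le-2z^2\dot F^{ij}\nabla_ix\nabla_j\phi-x(\beta-1)-\sinh^2r_1+Cz .
\]
For $s=0$ the first term is nonpositive. For $s=1$ we have $\nabla\phi=-S(\nabla x)$, so it is at most $2z\sqrt{\alpha\beta}\,|\nabla x|^2\le Cz\beta$. Thus
\[
0\le-(1-Cz)(\beta-1)-\sinh^2r_1+Cz .
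\]
This bounds $z$ from below at the maximum point, and the lemma follows.
\end{proof}

\subsection{Estimate on the principal curvatures}
\begin{prop}\label{prop-curv}
On $[0,T^*)$ we have $|\kappa_i|\le C$.
\end{prop}
\begin{proof}
Let $\kappa_1$ be the largest principal curvature. Consider a new maximum of $\kappa_1/u_p$ with $\kappa_1\ge1$. As usual, we may compute with the component $h_1^1$ in an orthonormal frame that diagonalizes $h$ at this point. Simons' identity and the concavity of $F$ give
\[
\nabla_1\nabla_1F\le\dot F^{ij}\nabla_i\nabla_jh_1^1+\dot F^{ij}\big((h^2)_{ij}+g_{ij}\big)\kappa_1-(F+s\alpha)(\kappa_1^2+1).
\]
We also have $\nabla_1\nabla_1x=x-u\kappa_1$ and $\nabla_1\nabla_1u=\langle\nabla x,\nabla h_1^1\rangle+x\kappa_1-u\kappa_1^2$. The terms of $-\nabla_1\nabla_1(\phi z)$ that involve only first derivatives satisfy
\[
-2\phi z^3(\nabla_1F)^2+2z^2\nabla_1\phi\nabla_1F\le\frac{z(\nabla_1\phi)^2}{2\phi}\le\frac{z|\nabla x|^2}{2\phi}(1-s\kappa_1)^2 .
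\]
Inserting these in \eqref{var} and using Lemma \ref{lem-F}, we obtain
\[
\LL h_1^1\le B\kappa_1-\Big(2\phi z+sA+szu-\frac{sz|\nabla x|^2}{2\phi}\Big)\kappa_1^2+C\kappa_1\le B\kappa_1-\phi z\kappa_1^2+C\kappa_1 .
\]
For $s=1$ the last step uses $|\nabla x|^2<w(2u+w)$. By \eqref{Lu}, $\LL u_p\ge Bu_p-C$. So at the maximum point $0\le-\phi z\kappa_1+C$, which bounds $\kappa_1$. Since $\operatorname{tr}S>0$, all the $\kappa_i$ are bounded.
\end{proof}

\section{Long time existence and convergence}\label{sec-conv}
\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-shift}(a)]
By Lemma \ref{lem-F}, Proposition \ref{prop-curv} and the inequality $E_m\ge F^m$, the eigenvalues of $S$ stay in a compact subset of $\Gamma_m^+$. In view of \eqref{C1}, the equation for the radial function about $p(t)$ is uniformly parabolic, and its solution is bounded in $C^2$. The equation is convex in the second derivatives, because $1/F$ is convex. Krylov's $C^{2,\alpha}$ estimate \cite{Kry} and Schauder theory give uniform bounds on all derivatives. Hence $T^*=\infty$.

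By \eqref{gamma} and \eqref{C1}, $u\ge1/C$ for large $t$. So $M_t$ is eventually a radial graph about $o$. Let $\bar F^{ij}$ be the average of $\dot F^{ij}$ along the segment from $S$ to $(\phi/u)g$. These segments lie in a fixed compact set of admissible matrices. We have
\[
\eta=uz\big(F(\tfrac\phi ug)-F(S)\big)=z\bar F^{ij}(xg_{ij}-uh_{ij})=z\bar F^{ij}\nabla_i\nabla_jx .
\]
As a function on $\mathbb S^n$, $x$ satisfies $\partial_tx=u^{-1}\eta\sinh^2r$. It therefore solves a linear uniformly parabolic equation with bounded coefficients and no term of order zero.

The Krylov--Safonov Harnack inequality \cite{Kry} gives $\operatorname{osc}x(\cdot,t+1)\le\vartheta\operatorname{osc}x(\cdot,t)$ with a fixed $\vartheta<1$. Since $\max x$ and $\min x$ are monotone, $x$ converges exponentially to a constant. By interpolation, the convergence is exponential in every $C^k$.

The Minkowski formulas \cite[\S2.2]{HLW} state that on any closed hypersurface
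\begin{equation}\label{mink}
\int_M\phi E_j(S)\,d\mu=\int_MuE_{j+1}(S)\,d\mu,\qquad0\le j<n .
\end{equation}
With $j=m-1$, they show that $W_m$ is constant for $s=0$ and $\tW_m$ is constant for $s=1$. This determines the limit radius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-convex}]
The first assertion follows from Lemma \ref{lem-convex}. The principal curvatures of the parallel body are $(\kappa_i+\tanh\rho)/(1+\kappa_i\tanh\rho)\ge\tanh\rho$. So we may take $\tanh\rho_0=1-\eps_0$.
\end{proof}

\section{Geometric inequalities}\label{sec-ineq}
\begin{proof}[Proof of Corollary \ref{cor-ineq}]
Balls give equality. We assume that $\Omega$ is not a ball and prove the strict inequalities.

(a) For $1\le j<k$, run the flow \eqref{HLW} with $m=j$, and let $R_j$ be the limit radius. By \eqref{mink} and Newton's inequality,
\[
\frac d{dt}\tW_{j+1}(\Omega_t)=\int_{M_t}w\,\frac{E_{j+1}(\tk)E_{j-1}(\tk)-E_j(\tk)^2}{E_j(\tk)}\,d\mu\le0 .
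\]
The inequality is strict at $t=0$, because $M$ is not totally umbilic. Thus
\begin{equation}\label{chain}
\tW_j(\Omega)=\tilde f_j(R_j),\qquad\tW_{j+1}(\Omega)>\tilde f_{j+1}(R_j).
\end{equation}
For $j=0$ and $R_0=f_0^{-1}(W_0(\Omega))$, \eqref{chain} is the isoperimetric inequality in $\HH$. Since
\begin{equation}\label{fprime}
\tilde f_j'(R)=|\mathbb S^n|\,e^{-jR}\sinh^{n-j}R>0,
\end{equation}
we get $R_0<\dots<R_{k-1}$, and (a) follows.

(b) Define a linear functional on polynomials by $\mathcal W(y^j)=W_j(\Omega)$. Then $\mathcal W((y-1)^j)=\tW_j(\Omega)$. By \eqref{W}, $\int_ME_j(\kappa)\,d\mu=\mathcal W(nyP+(1-y^2)P')$ for $P=y^j$. Applying this by linearity to $P=(y^2-1)^k$ gives
\[
\int_ML_k\,d\mu=\binom n{2k}(2k)!\,(n-2k)\sum_{j=0}^{2k+1}c_j\tW_j(\Omega),\qquad\sum_jc_jt^j=(1+t)t^k(2+t)^k .
\]
Here $c_j=0$ for $j<k$, and $c_{k+i}=2^{k-i}\binom{k+1}i\frac{k+1+i}{k+1}$ for $0\le i\le k+1$. For $k\le j\le2k$,
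\[
\frac{c_{j+1}}{c_j}=\frac{(2k+1-j)(j+2)}{2(j+1)(j-k+1)}\ge\frac{m-j}{j+1}.
\]
So $c_j/\binom mj$ is nondecreasing for $0\le j\le m$.

By (a), $W_m=\sum_j\binom mj\tW_j>0$. Let $R=f_m^{-1}(W_m(\Omega))$ and $d_j=\tW_j(\Omega)-\tilde f_j(R)$. Then $\sum_j\binom mjd_j=0$, so there is a first index $i\le m$ with $d_i\ge0$. By \eqref{chain}, $d_j>0$ for $i<j\le2k+1$. With $a=c_i/\binom mi$,
\[
\sum_jc_jd_j=\sum_j\Big(c_j-a\binom mj\Big)d_j .
\]
Every term on the right is nonnegative. The term $j=0$ is positive if $a>0$, and the term $j=2k+1$ is positive if $a=0$. Hence $\int_ML_k\,d\mu$ exceeds its value $g_k(R)$ on $\partial B_R$.
\end{proof}

\section{Counterexamples}\label{sec-ex}
We start from a long thin convex body. Its two ends swell into large balls, which move towards $o$ while the neck between them stays thin. When the balls are close, $m$-convexity prevents the neck from opening continuously. This is the mechanism behind the jumps of weak inverse mean curvature flow \cite{HI}. For rotationally symmetric inverse mean curvature flow in Euclidean space, compare \cite{Har}.

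\subsection{Hypersurfaces of revolution}
Use the coordinates
\[
X=(\cosh\rho\cosh\xi,\ \cosh\rho\sinh\xi,\ \sinh\rho\;\vartheta),\qquad\vartheta\in\mathbb S^{n-1},
\]
with $o$ at $\rho=\xi=0$. Put $\sigma=\sinh\rho$ and $v=\log\cosh\rho$. For a graph $v=v(\xi)$ set
\[
N^2=\sigma^2+v_\xi^2,\qquad D=\tanh^2\rho\,(v_{\xi\xi}+1-v_\xi^2),\qquad\theta=D/N^2 .
\]
The outward normal is $N^{-1}(\sigma\partial_\rho-e^{-v}v_\xi\partial_\xi)$. Hence $x=e^v\cosh\xi$ and $u=(\sigma^2\cosh\xi-v_\xi\sinh\xi)/N$.

The rotational principal curvature, of multiplicity $n-1$, is $k=e^v/N$. The remaining one satisfies $\kappa_1\,d\sigma=d(k\sigma)$, and equals $k(1-\theta)$. Thus $E_j=k^j(1-j\theta/n)$, and $m$-convexity means $\theta<n/m$. The normal velocity is $kv_t$, so \eqref{BGL} becomes
\begin{equation}\label{veq}
e^vv_t=\cosh\xi\Big(v_\xi^2+\frac D{n-m\theta}\Big)+v_\xi\sinh\xi .
\end{equation}
We also have
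\begin{equation}\label{sec}
k^2-1=\frac{1-v_\xi^2}{N^2},\qquad k\kappa_1-1=\frac{(1-v_\xi^2)v_\xi^2-\sigma^2v_{\xi\xi}}{N^4}.
\end{equation}

For $0<\eps<1/2$ and $L\ge1$ let
\[
K_{\eps,L}=\{v+\eps\xi^2/L^2<\eps\}.
\]
Its boundary is a regular level set of a smooth function. By \eqref{sec}, the boundary is strictly convex and has positive sectional curvature, and $k>1$.

\subsection{Proof of Theorem \ref{thm-sing}}
Fix $\mu=1/(1000n^2)$, and define $t_0$ by $\mu+(1+\mu)t_0=e^{-3\mu}$. Then $1-5\mu\le t_0<1$. We take $\Omega_0=K_{\eps,L}$, choosing $\eps$ in Step 2 and then $L$ in Step 3. Suppose that a smooth $m$-convex solution exists on $[0,2]$. By uniqueness, it is rotationally symmetric and even in $\xi$.

\emph{Step 1. Each $M_t$ is a graph with $|v_\xi|\le1$.}
For a constant vector $q$ orthogonal to the plane of the axis, we have $u_q=kx_q$ and $\gamma_q=0$. Away from the two poles, \eqref{Lx} and \eqref{Lu} therefore give
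\[
\LL k=2xz^2\dot F^{ij}\nabla_ik\nabla_j\log\sigma+u(zk-1)+x(\beta k+k+\alpha z^2k-z-2zk^2).
\]
The terms of order zero vanish at umbilic points, where $z=1/k$ and $\alpha=\beta=1$.

Consider a spatial minimum of $k$ with $0<k<1$. If it is not a pole, then $d\sigma\ne0$ there, since otherwise $|k|=\coth\rho>1$. From $\sigma\,dk=(\kappa_1-k)\,d\sigma$ we see that the point is umbilic. If it is a pole, it is again umbilic. There the gradient term tends to a positive multiple of the second derivative of $k$ along a meridian, which is nonnegative. In both cases $\partial_tk\ge0$.

Hence $k\ge1$ is preserved. Then $\langle\nu,\partial_\rho\rangle=k\tanh\rho>0$ away from the poles. So $M_t$ is an embedded graph over a symmetric interval, and $|v_\xi|\le1$ by \eqref{sec}.

\emph{Step 2. There is $\eps>0$, independent of $L$, for which $v(0,t_0)<\mu$.}
Let $\ell=1+\frac1{2n}$, and regard $\sigma$ as a function of $v$. Fix $0<a\le\mu/10$ with $a\int_0^\infty\sigma^{-\ell}dv\le\mu$. For $b>0$ define
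\[
H(v)=v-\int_v^\infty(a\sigma^{-\ell}+b\sigma^{-2})\,dv,\qquad G=\frac1{H'}=\frac1{1+a\sigma^{-\ell}+b\sigma^{-2}} .
\]
Then $b\log\tanh\rho-\mu\le H\le v$, and $H\to-\infty$ as $v\to0$. Fix a smooth even function $\chi$ with $|\chi'|\le1$, with $\chi=|\xi|$ for $|\xi|\ge\mu$, and with $|\xi|\le\chi\le\mu$ for $|\xi|\le\mu$.

We claim that, if $b$ is small and $H(\eps)<\log\mu$, then
\begin{equation}\label{barrier}
H(v)<\chi(\xi)+\log\big(\mu+(1+\mu)t\big)\qquad\text{for }0\le t\le t_0 .
\end{equation}
This holds at $t=0$. At a first point of equality we have $v>0$ and
\[
v_\xi=G\chi',\qquad v_{\xi\xi}\le GG'\chi'^2+G\chi'',\qquad e^vv_t\ge(1+\mu)Ge^{|\xi|}.
\]
Put $Q=G(1+\mu-G)>0$. Equation \eqref{veq} gives $D/(n-m\theta)\ge Q$. So $D>0$, and since $m\le n-1$,
\begin{equation}\label{must}
n\le D/Q+(n-1)\theta .
\end{equation}
We show that this is impossible. Below, $o(1)$ tends to zero as $b\to0$, uniformly in the point and in $\eps$ and $L$. We use
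\[
\tanh^2\rho\;GG'=G^3(\ell a\sigma^{-\ell}+2b\sigma^{-2}),\qquad\tanh^2\rho\;\frac{1-G}G\le a+b .
\]

Suppose that $|\xi|\ge\mu$. Then $N^2=\sigma^2+G^2$ and
\[
D\le\ell(1-G)G^2+(1-G^2)\tanh^2\rho+bG^3\sigma^{-2}.
\]
The last term is $o(1)\min\{\sigma^2,G\}$. This is clear for $\sigma\ge b^{1/8}$. For $\sigma\le b^{1/8}$ the term is at most $G^2$, and $G\le\sigma^\ell/a=o(1)\sigma$. It follows that
\[
\theta\le\max\{\ell(1-G),1-G^2\}+o(1),\qquad D/Q\le\ell G+\tfrac15+o(1).
\]
Now $\ell G+(n-1)\ell(1-G)\le(n-1)\ell$, and $\ell G+(n-1)(1-G^2)\le n-1+\ell^2/4$. Both bounds are less than $n-\frac12$. This contradicts \eqref{must}.

Suppose that $|\xi|<\mu$. Then $H(v)\le-2\mu$, so $\tanh\rho\le e^{-\mu/b}$. Hence $G\le\sigma^2/b=o(1)$ and $GG'\le2G^2\coth^2\rho=o(1)$. Thus $D\le(1+o(1))\tanh^2\rho$. This gives $\theta\le1+o(1)$ and $D/Q\le\frac1{10}+o(1)$, again contradicting \eqref{must}.

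So \eqref{barrier} holds. At $(\xi,t)=(0,t_0)$ it gives $\tanh\rho\le e^{-\mu/b}$. We fix $b$ so small that this implies $v(0,t_0)<\mu$, and then fix $\eps$.

\emph{Step 3. Two large balls form.}
Let $V=\log(9/\mu)$. We claim that, for large $L$, $v>V$ at some point at some time $t'\le\mu$.

Brendle's inequality \cite{Bre} states that $\int_Mx/E_1\,d\mu\ge\int_Mu\,d\mu$ on a closed embedded hypersurface of $\HH$ with $E_1>0$. Since $F\le E_1$, the volume of $\Omega_t$ is nondecreasing. The volume of $\Omega_0$ is proportional to $L$.

By \eqref{sphere}, the center $\xi_c\ge0$ of a moving ball of radius $R$ on the axis obeys $\dot\xi_c=-\sinh\xi_c/\cosh R$. Whatever its position at time $t'$, it therefore satisfies
\begin{equation}\label{center}
e^{\xi_c(t)}\le1+\frac{2\cosh R}{t-t'}\qquad(t>t').
\end{equation}

Suppose that $v\le V$ on $[0,\mu]$. Take the moving ball with $\log\cosh R=V+1$ and $\xi_c(0)=L+1$. The set $M_t\cap\{\xi\ge\xi_c(t)\}$ is empty at $t=0$, and its points with $\xi=\xi_c(t)$ always lie in the open ball. By the comparison principle, the whole set stays in the ball. By \eqref{center} and symmetry, $\Omega_\mu$ then lies in a bounded set that does not depend on $L$. For large $L$ this contradicts the lower bound on the volume. The claim follows.

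Choose $\xi_1\ge0$ with $v(\xi_1,t')>V$. By Step 1,
\[
v(\xi,t')>V-|\xi-\xi_1|\ge V-\log\big(2\cosh(\xi-\xi_1)\big).
\]
So $\Omega_{t'}$ contains the ball centered at $\xi_1$ with $2\cosh R=e^V$. We evolve this ball and its mirror image, and use \eqref{center}. For $|\xi|\le1$ and $t_0\le t\le2$ we obtain
\[
v(\xi,t)\ge|\xi|-\log\Big(\frac1{t-\mu}+\mu\Big)
\]
wherever the right side is positive. In particular $v(\cdot,t)$ is defined and positive on $[-1,1]$, and there
\begin{equation}\label{lower}
v(\xi,t)\ge|\xi|-8\mu\quad(t_0\le t\le2),\qquad v(\xi,2)>\mu .
\end{equation}

\emph{Step 4. The neck cannot open.}
By Step 2 and \eqref{lower}, there is a time in $(t_0,2)$ at which $\min_{|\xi|\le1}v=\mu$. By \eqref{lower}, the minimum is attained at some $\xi_2$ with $|\xi_2|\le9\mu$. On $[\xi_2,11\mu]$ we have $\mu\le v\le21\mu$.

On this interval, the inequality $\theta<n$ gives $v_{\xi\xi}\le3n+nv_\xi^2/v$. Hence $(v^{1-n})_{\xi\xi}\ge-3n^2\mu^{-n}$. Since $v_\xi(\xi_2)=0$ and $v(11\mu)\ge3\mu$, integration yields
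\[
(3\mu)^{1-n}\ge\mu^{1-n}(1-600n^2\mu)=\tfrac25\,\mu^{1-n}.
\]
This is false for $n\ge2$, and Theorem \ref{thm-sing} is proved.\qed

\subsection{Proof of Theorem \ref{thm-shift}(b)}
Let $\tanh\rho=c$, and let $\Omega_0$ be the parallel body of $K_{\eps,L}$ at distance $\rho$. Its principal curvatures exceed $c$. As $\eps\to0$, $n-1$ of them tend uniformly to $1/c$. Since $c<(n-m)/m$,
\[
(c-1,\,c^{-1}-1,\dots,c^{-1}-1)=(c^{-1}-1)(-c,1,\dots,1)\in\Gamma_m^+ .
\]
So $\tk\in\Gamma_m^+$ on $\partial\Omega_0$ for small $\eps$.

As $\eps\to0$, $\Omega_0$ tends to the $\rho$-neighborhood of a segment of length $2L$. The quermassintegrals are continuous on compact convex sets, and $W_0,\dots,W_{n-1}$ vanish on a segment. Integrating the first variation over the parallel bodies of the segment gives
\[
\lim_{\eps\to0}\tW_m(\Omega_0)=\tilde f_m(\rho)+2L\,|\mathbb S^{n-1}|\int_0^\rho(\coth\varrho-1)^m\,\frac{n-m-m\tanh\varrho}n\,\sinh^{n-1}\varrho\,\cosh\varrho\,d\varrho .
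\]
The integral is positive, so the right side is unbounded in $L$. On the other hand, $\tilde f_m$ is bounded by \eqref{fprime}, because $2m>n$. We may therefore arrange that $\tW_m(\Omega_0)>\sup\tilde f_m$. Since \eqref{HLW} preserves $\tW_m$, the solution cannot converge smoothly to a sphere.\qed

\end{document}
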